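\documentclass[a4paper,11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\aff}{{\mathrm{aff}}}
\newcommand{\BT}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
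\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\noindent{\Large\bf Pro-$p$ Iwahori-Hecke modules over arbitrary rings\\ and the homology of their coefficient systems}\\[4ex]
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} Let $H$ be the pro-$p$ Iwahori-Hecke algebra of a connected reductive group $G$ over a nonarchimedean local field $K$, with coefficients in a commutative ring $R$. For split $G$ and quasi-Frobenius $R$, Kohlhaase identified $H$-modules with certain coefficient systems on the Bruhat-Tits building. We remove both hypotheses. We then settle the exactness problem left open in his work: the chain complexes of these systems are all acyclic if and only if $p$ is invertible in $R$ or every simple factor of $G$ has $K$-rank at most one. Finally, we prove the hypothesis (sur) of Ollivier and Schneider for all split groups over local function fields and disprove it over unramified $p$-adic fields. For $\GL_n(\Qp)$ with $n\geq 3$ there are simple $H$-modules which do not embed into the pro-$p$ Iwahori invariants of any smooth mod $p$ representation.

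\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $K$ be a nonarchimedean local field of residue characteristic $p$, let $\GG$ be a connected reductive group over $K$ and let $\BT$ be the semisimple Bruhat-Tits building of $G=\GG(K)$. A commutative ring $R$ and a pro-$p$ Iwahori subgroup $I$ give rise to the universal module $X=\ind_I^G(R)$ and to the Hecke algebra $H=\End_G(X)^{\mathrm{op}}$. In characteristic $p$ the adjoint functors $(\cdot)^I$ and $X\otimes_H(\cdot)$ are rarely equivalences (cf.\ \cite{Koz}). Kohlhaase discovered that equivariant coefficient systems $\F$ on $\BT$ are better behaved. Writing $C_\bullet(\BT,\F)$ for the oriented chain complex, he showed that
\[
M(\F)=\Ho_0(C_\bullet(\BT,\F)^I)
\]
defines an equivalence from an explicit category $\C$ of coefficient systems onto $\Mod_H$, provided that $\GG$ is split and $R$ is quasi-Frobenius (cf.\ \cite{Koh}, Theorems 3.20 and 3.21). Let $\F(\cdot)$ denote its quasi-inverse.\\

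One returns to representations of $G$ by taking the homology of $C_\bullet(\BT,\F(M))$. By \cite{Koh}, \S4.1, this complex is acyclic and $M$ embeds into $\Ho_0(\BT,\F(M))^I$ if $R$ is a field of characteristic zero, or if $p$ is nilpotent in $R$ and the semisimple rank is one. Its exactness in general is posed there as an open problem. Dupr\'e and Kohlhaase later described the complex in terms of Gorenstein projective modules, for split semisimple groups and field coefficients (cf.\ \cite{DK}). The homology in degree zero is tied to the following hypothesis of Ollivier and Schneider, on which their torsion theory rests (cf.\ \cite{OS2}, \S1.3).
\begin{center}
(sur)\quad The submodule $H=X^I$ is a direct summand of the right $H$-module $X$.
\end{center}
In characteristic $p$ it was known in semisimple rank one (cf.\ \cite{OS2}, \S2.1). Jones states it as a conjecture for split simply connected groups over $p$-adic fields and gives evidence for $\SL_3$ (cf.\ \cite{Jon}).\\

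Our first result removes all hypotheses from Kohlhaase's theorem. {\it For every $\GG$ and every $R$ the functor $M(\cdot):\C\to\Mod_H$ is an equivalence} (cf.\ Theorem \ref{equivalence}). The category $\C$ is defined by an intrinsic condition which agrees with his whenever his hypotheses hold. The proof replaces the selfinjectivity of the finite Hecke algebras by a triangularity property of the Birkhoff decomposition. This property is implicit in the work of Cabanes (cf.\ \cite{Cab}, Lemma 7 and Theorem 10).\\

Our second result solves the exactness problem, again for every $\GG$ and $R$. {\it The complex $C_\bullet(\BT,\F(M))$ is acyclic for all $M$ if and only if $p\in R^\times$ or every $K$-simple factor of $\GG$ has $K$-rank at most one} (cf.\ Theorem \ref{classification}). The case $p\in R^\times$ reduces to a theorem of Meyer and Solleveld. The main point is the negative assertion. For a factor of rank $d\geq2$ we construct a cycle of degree $d-1$ near a vertex, using sheaves on the link in the sense of Ronan and Smith (cf.\ \cite{RS}). That it does not bound in $\BT$ follows from a relative form of an acyclicity argument of Broussous, Ollivier and Schneider (cf.\ \cite{Bro} and \cite{OS1}, Theorem 3.4).\\

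In \S\ref{section_4} the group is split and $R$ is a field of characteristic $p$. Here the answer depends on $K$. {\it If $K$ has characteristic $p$ then {\rm(sur)} holds} (cf.\ Theorem \ref{sur_true}). {\it If $K$ is unramified over $\Qp$ and $\GG$ has a simple factor of rank at least two, with $p\geq5$ in type $C$, then $\Ho_0(\BT,\F(M))=0$ for some $M\neq0$ and {\rm(sur)} fails.} For $K=\Qp$ and outside type $C$ we even have $X\otimes_HM=0$ (cf.\ Theorem \ref{sur_false}). The obstruction is that no derivation can be non-zero on $p$. The appearance of derivations in sheaf homology for $\SL_3$ goes back to Smith and V\"olklein (cf.\ \cite{SV}), and the case of $\SL_3(\mathbb{Q}_2)$ is close to Tits' study of spheres of radius two (cf.\ \cite{Tit}). We do not decide (sur) in higher rank for ramified $p$-adic fields, nor for type $C$ over $p$-adic fields with $p\leq3$.\\

{\bf Notation and conventions.} The valuation ring of $K$ is $\oo$ and its residue field $k$ has $q$ elements. Coefficient systems are homological, as in \cite{SS}, \S II.2: there are restriction maps $\F_F\to\F_{F'}$ for $F'\subseteq\Fbar$. A complex is acyclic if it has no homology in positive degrees. We write $[F,m]$ for the chain supported on the oriented face $F$ with value $m$, and $V_J$ for the coinvariants of $V$ under a group $J$.

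\section{The building and the Hecke algebra}

\subsection{Faces and projections}

We use Bruhat-Tits theory as presented in \cite{BT} and \cite{Vig}, \S3, and the combinatorics of buildings as in \cite{AB}. For a face $F$ of $\BT$ let $P_F^\dagger\supseteq P_F\supseteq I_F$ be its stabilizer, its parahoric subgroup and the pro-$p$ radical of the latter. Then $\Gamma_F=P_F/I_F$ is the group of $k$-points of a connected reductive group. If $F'\subseteq\Fbar$ then $P_F/I_{F'}$ is a parabolic subgroup of $\Gamma_{F'}$ with unipotent radical $I_F/I_{F'}$. The parahoric subgroups generate a normal subgroup $G_\aff$ of $G$. It preserves types, is transitive on chambers and satisfies $G_\aff\cap P_F^\dagger=P_F$.\\

Fix an apartment and a chamber $C$ in it with $I=I_C$. Let $(W_\aff,S)$ be the associated affine Coxeter system and let $\delta$ be the Weyl distance on chambers. For $F\subseteq\Cbar$ let $S_F\subseteq S$ consist of the reflections fixing $F$, and put $W_F=\langle S_F\rangle$. A panel is a face of codimension one. We have $\BT=\prod_j\BT_j$, where the $\BT_j$ are the buildings of the isotropic $K$-simple factors of $\GG$. The dimension $d_j$ of $\BT_j$ is the $K$-rank of that factor.\\

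Given a face $F$ and a chamber $D$, let $\pr_F(D)$ be the chamber closest to $D$ among those whose closure contains $F$. We put $C(F)=\pr_F(C)$.

\begin{lem}\label{projection}
If $D'=\pr_F(D)$ then $I_D\cap P_F^\dagger=I_D\cap P_{D'}$ and $I_{D'}=I_F(I_D\cap P_F)$.
\end{lem}
\begin{proof}
The pro-$p$ group $I_D\cap P_F^\dagger$ lies in $G_\aff$ and fixes $D'$, hence lies in $I_{D'}\subseteq P_{D'}\subseteq P_F$. Choose an apartment containing $D$ and $F$. An affine root vanishing on $F$ is positive on $D$ if and only if it is positive on $D'$. The corresponding root groups lie in $I_D\cap P_F$ and generate $I_{D'}/I_F$.
\end{proof}

\subsection{Hecke algebras}

Let $\tilde W$ be the pro-$p$ Iwahori-Weyl group, with length function $\ell$. We have $G=\coprod_{w\in\tilde W}IwI$, and $P_C^\dagger/I$ is the subgroup of elements of length zero. The characteristic functions $\tau_w$ of the sets $IwI$ form a basis of $H=X^I$, and $\tau_v\tau_w=\tau_{vw}$ if the lengths add (cf.\ \cite{Vig}). They act by $1_{gI}\cdot\tau_w=1_{gIwI}$ on $X$, and by $\tau_wv=\sum_{g\in IwI/I}gv$ on the $I$-invariants of a representation.\\

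For $F\subseteq\Cbar$ let $\tilde W_F\subseteq\tilde W$ index the double cosets in $P_F$. Put $X_F=\ind_I^{P_F}(R)$ and $H_F=X_F^I$. The subalgebras $H_F$ and the $\tau_w$ with $\ell(w)=0$ generate $H$. For split groups the next lemma is \cite{OS1}, Proposition 4.25.

\begin{lem}\label{invariants}
If $F\subseteq\Cbar$ then $H$ is a free left $H_F$-module and $X_F\otimes_{H_F}H\cong X^{I_F}$. If $F'\subseteq\Fbar$ then $H_{F'}$ is a free left $H_F$-module and $X_F\otimes_{H_F}H_{F'}\cong X_{F'}^{I_F}$.
\end{lem}
\begin{proof}
Choose representatives $w$ of minimal length for $\tilde W_F\backslash\tilde W$. Then the $\tau_w$ are a basis of $H$ over $H_F$, and $G=\coprod_wP_FwI$. As $\pr_F(wC)=C$, Lemma \ref{projection} gives $I=I_F(wIw^{-1}\cap P_F)$. Hence $1_{gI}\tau_w=1_{I_FgwI}$ for $g\in P_F$, and $gI\mapsto I_FgwI$ is a bijection of $P_F/I$ onto $I_F\backslash P_FwI/I$. This is the first assertion. For the second, only use those $w$ which lie in $\tilde W_{F'}$.
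\end{proof}

\section{The equivalence of categories}

\subsection{Representations of parahoric subgroups}

Fix $F\subseteq\Cbar$ and put $\Gamma=\Gamma_F$. Its positive and negative root groups $U_a$ generate $U=I/I_F$ and the opposite group $\Ubar$, respectively. We view $\tilde W_F$ as a subgroup of $\Gamma$. Then $\Gamma=\coprod_{w\in\tilde W_F}\Ubar wU$.

\begin{lem}\label{Birkhoff}
We have $X_F=R[\Ubar]H_F$, and the map $H_F\to(X_F)_{\Ubar}$ is an isomorphism of right $H_F$-modules.
\end{lem}
\begin{proof}
Let $Y_n$ be the $R[\Ubar]$-module generated by the $1_{wU}$ with $\ell(w)\leq n$. If $s$ lifts the reflection in a simple root $a$ then
\[
1_{wU}\tau_s=\sum_{u\in U_a}1_{wusU}.
\]
If $\ell(ws)<\ell(w)$ then $wU_aw^{-1}\subseteq\Ubar$, so every summand is a $\Ubar$-translate of $1_{wsU}$. If $\ell(ws)>\ell(w)$ then $wU_{-a}w^{-1}\subseteq\Ubar$. For $u\neq1$ we have $us\in U_{-a}tU$ with $t$ of length zero, so the corresponding summand lies in $Y_{\ell(w)}$. Thus $Y_n\tau_s\subseteq Y_{n+1}$, and induction on the length gives $\tau_w\equiv1_{wU}$ modulo $Y_{\ell(w)-1}$. Both assertions follow, because the classes of the $1_{wU}$ form a basis of $(X_F)_{\Ubar}$.
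\end{proof}

\begin{defin}
Let $F$ be any face and let $V$ be an $R$-linear representation of $\Gamma_F$. Put
\[
\rad(V)=\bigcap_D\ker(V\longrightarrow V_{I_D}),
\]
where $D$ runs through the chambers with $F\subseteq\overline D$. We say that $V$ satisfies condition (H$'$) if $V=\sum_DV^{I_D}$ and $\rad(V)=0$.
\end{defin}

Return to $F\subseteq\Cbar$. The groups $I_D/I_F$ are the conjugates of $\Ubar$. Hence $\rad(V)$ is the largest subrepresentation mapping to zero in $V_{\Ubar}$. It is functorial in $V$, and $V/\rad(V)$ has zero radical. It is also the kernel of the adjunction map $V\to\ind_U^\Gamma(V_U)=X_F\otimes_RV_U$. For any $R$-module $N$ the representation $X_F\otimes_RN$ has zero radical, since evaluation at $1$ is $U$-invariant. So $\rad(V)=0$ if and only if $V$ embeds into some $X_F\otimes_RN$. As $(X_F\otimes_RN)^U=H_F\otimes_RN$, Lemma \ref{Birkhoff} yields
\begin{equation}\label{injective}
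\rad(V)=0\quad\Longrightarrow\quad V^U\to V_{\Ubar}\mbox{ is injective.}
\end{equation}

\begin{thm}\label{Cabanes}
The functor $(\cdot)^U$ is an equivalence from the category of representations of $\Gamma$ satisfying {\rm(H$'$)} onto $\Mod_{H_F}$. A quasi-inverse is
\[
\tf_F(M)=(X_F\otimes_{H_F}M)/\rad(X_F\otimes_{H_F}M).
\]
\end{thm}
\begin{proof}
The representation $V=\tf_F(M)$ satisfies (H$'$), and $V_{\Ubar}=(X_F\otimes_{H_F}M)_{\Ubar}=M$ by Lemma \ref{Birkhoff}. So the composition $M\to V^U\to V_{\Ubar}$ is bijective, and $M\cong V^U$ by (\ref{injective}).

Conversely, let $V$ satisfy (H$'$). The surjection $X_F\otimes_{H_F}V^U\to V$ kills the radical. On $\Ubar$-coinvariants it induces the injection (\ref{injective}), so its kernel lies in the radical. Thus $\tf_F(V^U)\cong V$.
\end{proof}

For $J\subseteq S_F$ let $L_J\subseteq\Gamma$ be the standard Levi subgroup. Let $U_J\subseteq U$ and $\Ubar_J\subseteq\Ubar$ be the unipotent radicals of the two corresponding parabolic subgroups.

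\begin{prop}\label{idempotents}
If $V$ satisfies {\rm(H$'$)} then so does the $L_J$-representation $V^{U_J}$. There are projections $e_J$ of $V$ onto $V^{U_J}$, natural in $V$, with $e_Je_{J'}=e_{J\cap J'}$.
\end{prop}
\begin{proof}
Embed $V$ into $E=X_F\otimes_RN$. By Lemma \ref{invariants} the $L_J$-representation $E^{U_J}$ is of the same form, so $E^{U_J}$ and $V^{U_J}$ have zero radical. Lemma \ref{Birkhoff} for $L_J$ and for $\Gamma$ shows that $E^U$ maps isomorphically onto both $(E^{U_J})_{\Ubar\cap L_J}$ and $E_{\Ubar}$. Therefore the kernel of $E^{U_J}\to E_{\Ubar_J}$ maps to zero in $(E^{U_J})_{\Ubar\cap L_J}$. Being $L_J$-stable, it vanishes. Hence $V^{U_J}\to V_{\Ubar_J}$ is injective.

On the other hand, $V=R[\Ubar]V^U$ by Lemma \ref{Birkhoff}. So the submodule $R[\Ubar\cap L_J]V^U$ of $V^{U_J}$ already surjects onto $V_{\Ubar_J}$. It is thus equal to $V^{U_J}$, which proves (H$'$), and $V^{U_J}\cong V_{\Ubar_J}$. Let $e_J$ be the resulting projection. For $u\in\Ubar$ and $v\in V^U$ we have $e_J(uv)=\pi_J(u)v$, where $\pi_J:\Ubar\to\Ubar\cap L_J$ is the retraction with kernel $\Ubar_J$. Finally, $\pi_J\pi_{J'}=\pi_{J\cap J'}$, as one sees on root groups.
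\end{proof}

\subsection{Coefficient systems and Hecke modules}

\begin{defin}
Let $\C$ be the category of $G$-equivariant coefficient systems $\F$ of $R$-modules on $\BT$ with the following properties.
\begin{enumerate}[wide]
\item[(i)] For every face $F$ the group $I_F$ acts trivially on $\F_F$, and $\F_F$ satisfies (H$'$).
\item[(ii)] For every chamber $D$ and every face $F\subseteq\overline D$ the map $\F_D\to\F_F^{I_D}$ is bijective.
\end{enumerate}
\end{defin}

If $\F\in\C$ then Theorem \ref{Cabanes} and Proposition \ref{idempotents} show that restriction induces isomorphisms
\begin{equation}\label{restriction}
\F_F\cong\F_{F'}^{I_F}\quad\mbox{for all }F'\subseteq\Fbar.
\end{equation}
We treat the restriction maps as inclusions. Call a non-empty subset $\Sigma\subseteq W_\aff$ closed if it is stable under going down in the Bruhat order. Let $\BT_\Sigma$ be the union of the closed chambers $\overline D$ with $\delta(C,D)\in\Sigma$.

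\begin{prop}\label{shelling}
Let $\F\in\C$.
\begin{enumerate}[wide]
\item[(i)] If $\Sigma$ is closed then $(C_\bullet(\BT,\F)/C_\bullet(\BT_\Sigma,\F))^I$ is exact in all degrees.
\item[(ii)] The complex $C_\bullet(\BT,\F)^I$ is acyclic. For a vertex $x$ of $C$ the map $m\mapsto[x,m]$ induces a bijection $\F_C\to M(\F)$ which is independent of $x$. It is $P_C^\dagger$-equivariant, and it is $H_F$-linear on $\F_C=\F_F^I$ for every $F\subseteq\Cbar$.
\end{enumerate}
\end{prop}
\begin{proof}
A face $F$ lies in $\BT_\Sigma$ if and only if $\delta(C,C(F))\in\Sigma$. Filter the quotient complex by the length of $\delta(C,C(F))$. In each degree this filtration splits $I$-equivariantly. The graded complex is a direct sum over $w\notin\Sigma$. The summand for $w$ is induced from the $(I\cap P_D)$-equivariant complex $\bigoplus_{C(F)=D}\F_F$, where $D=wC$. By Lemma \ref{projection} its $I$-invariants are $\bigoplus_{C(F)=D}\F_F^{I_D}=\bigoplus_{C(F)=D}\F_D$.

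This is the chain complex, with constant coefficients, of $\overline D$ relative to the union of its closed panels of the types $s$ with $\ell(ws)<\ell(w)$. It is a tensor product over the factors $\BT_j$. As $w\neq1$, in some factor these panels form a non-empty proper set of facets of a simplex. Their union is contractible, so the complex is exact. This proves (i).

For $\Sigma=\{1\}$ the complex $C_\bullet(\BT_\Sigma,\F)^I$ is the chain complex of $\Cbar$ with constant coefficients $\F_C$. This gives the acyclicity, the bijectivity and the independence of $x$. The latter implies the $P_C^\dagger$-equivariance. For $x\in\Fbar$ the map $\F_F\to C_0(\BT,\F)$, $m\mapsto[x,m]$, is $P_F$-equivariant, whence the $H_F$-linearity.
\end{proof}

For $M\in\Mod_H$ and any face $F$ put
\[
\F(M)_F=(X^{I_F}\otimes_HM)/\rad(X^{I_F}\otimes_HM).
\]
Let $F'\subseteq\Fbar$ and let $D'$ be a chamber with $F'\subseteq\overline{D'}$. By Lemma \ref{projection} the map $X^{I_F}\otimes_HM\to(X^{I_{F'}}\otimes_HM)_{I_{D'}}$ factors through the coinvariants under $I_{\pr_F(D')}$. So the inclusions $X^{I_F}\subseteq X^{I_{F'}}$ induce restriction maps, and $\F(M)$ is a $G$-equivariant coefficient system.

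\begin{thm}\label{equivalence}
For any connected reductive group $\GG$ over $K$ and any commutative ring $R$ the functors $M(\cdot):\C\to\Mod_H$ and $\F(\cdot):\Mod_H\to\C$ are mutually quasi-inverse equivalences.
\end{thm}
\begin{proof}
For $F\subseteq\Cbar$ we have $\F(M)_F=\tf_F(M)$ by Lemma \ref{invariants}. By Theorem \ref{Cabanes} and equivariance, $\F(M)\in\C$ and $\F(M)_C=M$. The natural bijection $M\to M(\F(M))$ of Proposition \ref{shelling} (ii) commutes with a set of generators of $H$, hence is $H$-linear.

It remains to show that $M(\cdot)$ is fully faithful. Let $\F,\G\in\C$. We view an $H$-linear map $M(\F)\to M(\G)$ as a map $f_C:\F_C\to\G_C$. As $f_C$ is $P_C^\dagger$-equivariant, $f_{gC}=gf_Cg^{-1}$ is well defined for $g\in G$. Let $F$ be a face of a chamber $D$. By Theorem \ref{Cabanes} and conjugation, $f_D$ extends uniquely to a $P_F$-equivariant map $f_F:\F_F\to\G_F$. Since $P_F$ is transitive on the chambers around $F$, the map $f_F$ extends $f_{D'}$ for each such chamber $D'$. The submodules $\F_{D'}$ span $\F_F$. Therefore the $f_F$ commute with restriction and with $G$, and they form the only morphism extending $f_C$.
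\end{proof}

\begin{rem}\label{comparison}
Let $\GG$ be split and $R$ quasi-Frobenius. Condition (H) of \cite{Koh}, Definition 3.1, requires $V$ to be a filtered union of images of endomorphisms of the $X_F^n$. This implies (H$'$), because coinvariants commute with filtered colimits. The converse follows by comparing Theorem \ref{Cabanes} with \cite{Koh}, Theorem 3.8. By \cite{Koh}, Lemma 3.16, our category $\C$ is therefore the one considered there. The two functors $\F(\cdot)$ are isomorphic, since both are quasi-inverse to $M(\cdot)$.
\end{rem}

\section{Homology in positive degrees}

\subsection{The acyclic cases}

If $p\in R^\times$ and if $V$ is a smooth $R$-linear representation of $G$ then the chain complex of the fixed point system $(V^{I_F})_F$ is acyclic. This is \cite{MS}, Theorem 2.4, applied to the level zero idempotents of \cite{MS}, \S2.2.

\begin{prop}\label{invertible}
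If $p\in R^\times$ then $C_\bullet(\BT,\F(M))$ is acyclic for every $M$.
\end{prop}
\begin{proof}
Let $\varepsilon_F$ denote averaging over $I_F$. Let $V$ be the quotient of $X\otimes_HM$ by $N=\bigcap_D\ker(\varepsilon_D)$, where $D$ runs through all chambers. We have $(X\otimes_HM)^{I_F}=X^{I_F}\otimes_HM$. On this module $\varepsilon_D=\varepsilon_D\varepsilon_{\pr_F(D)}$ by Lemma \ref{projection}, so its intersection with $N$ is its radical. Thus $\F(M)$ is the fixed point system of $V$.
\end{proof}

\begin{prop}\label{trees}
Assume that $d_j=1$ for all $j$. Then $C_\bullet(\BT,\F(M))$ is acyclic for every $M$, and the map $M\to\Ho_0(\BT,\F(M))$ has an $R$-linear retraction which is natural in $M$.
\end{prop}
\begin{proof}
Put $\F=\F(M)$. The building is a product of trees. Fix a vertex $x_0$ of $C$, and for a face $F$ let $x(F)$ be its vertex farthest from $x_0$. Filter the chain complex by the combinatorial distance of $x(F)$ from $x_0$. The graded complex is the direct sum of the complexes $K_x=\bigoplus_{x(F)=x}\F_F$. The faces occurring in $K_x$ are the cubes spanned by the subsets of the set $T_x$ of edges at $x$ pointing towards $x_0$.

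These edges lie in one closed chamber. By (\ref{restriction}) and Proposition \ref{idempotents} they give commuting natural idempotents $e_t$, $t\in T_x$, of $\F_x$ such that the cube spanned by $T\subseteq T_x$ carries the image of $\prod_{t\in T}e_t$. Decompose $\F_x$ into simultaneous eigenspaces. On the eigenspace where $e_t=1$ precisely for $t\in T$, the complex $K_x$ is the augmented chain complex of the simplex with vertex set $T$. This is exact unless $T=\emptyset$.

So $K_x$ has homology in degree zero only, and $\F_x\to\Ho_0(K_x)$ has a natural section. It follows that $C_\bullet(\BT,\F)$ is acyclic and that $\Ho_0(\BT,\F)\cong\bigoplus_x\Ho_0(K_x)$ naturally. The summand for $x_0$ is $\F_{x_0}$, which contains $M$ as the image of $e_\emptyset$.
\end{proof}

\subsection{Cycles which do not bound}\label{subsection_3_2}

In this subsection $R$ is a field of characteristic $p$. Recall that a non-zero smooth representation of a pro-$p$ group over $R$ has non-zero invariants.\\

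Let $X_\aff\subseteq X$ and $H_\aff\subseteq H$ consist of the functions supported on $G_\aff$. The Iwahori-Hecke algebra of $G_\aff$ is a quotient of $H_\aff$. It is generated by elements $T_s$, $s\in S$, subject to the braid relations and $T_s^2=-T_s$. Given $s_0\in S$ we therefore have a character $\chi$ of $H_\aff$ with
\[
T_{s_0}\mapsto-1,\qquad T_s\mapsto0\quad(s\neq s_0).
\]
Put $M_\chi=H\otimes_{H_\aff}\chi\neq0$. The decomposition $X=\bigoplus_{g\in G/G_\aff}gX_\aff$ shows that $\F(M_\chi)$ is a direct sum of $G$-translates of the system $\F_\chi$ formed by the modules $X_\aff^{I_F}\otimes_{H_\aff}\chi$ modulo their radicals.

For $F\subseteq\Cbar$ this module is $X_F\otimes_{H_F}\chi$. Thus it is generated by the chambers around $F$, subject to the following relations.
\begin{equation}\label{relations}
\begin{array}{l}
\mbox{Chambers sharing a panel of type $s\neq s_0$ are equal.}\\
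\mbox{The chambers around a panel of type $s_0$ sum to zero.}
\end{array}
\end{equation}
The kernel of the map to the $I_D$-coinvariants is spanned by the differences $D'-D''$ with $\delta(D,D')=\delta(D,D'')$. So $\F_\chi$ only depends on the building and on $s_0$. Moreover, it is the pullback of the analogous system on the factor $\BT_j$ to which $s_0$ belongs. The other factors are contractible, so the two systems have the same homology.\\

Until the end of the proof of Theorem \ref{cycles} we may therefore assume that $\GG$ is simply connected and almost $K$-simple. Then $G=G_\aff$ and $\F=\F_\chi$ lies in $\C$. Assume $d=\dim\BT\geq2$. By the classification of affine Coxeter diagrams we may choose $s_0$ such that $s_0s$ has order at most $4$ for all $s\in S$.\\

Let $E$ be the panel of $C$ of type $s_0$, let $o$ be the opposite vertex and let $\Y_o=\BT_{W_o}$ be the closed star of $o$. Write $v$ for the class of $C$. If $o\in\Fbar$ then $\F_F=Rv$, and $P_o$ fixes $v$. Let $\Q$ be the quotient of $\F|_{\Y_o}$ by the constant subsystem $Rv$. It is supported on the link of $o$. For $s\in S_o=S\setminus\{s_0\}$ let $E_s$ be the panel of $C$ of type $s$, and let $F_s$ be the face with $S_{F_s}=\{s_0,s\}$. Put
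\[
A=\Q_E^I\subseteq\Q_{F_s}^I.
\]

\begin{lem}\label{module_A}
The space $A$ is non-zero. It carries an $H_o$-module structure such that the inclusion $A\subseteq\Q_{F_s}^I$ is $H_{E_s}$-linear for every $s\in S_o$.
\end{lem}
\begin{proof}
Let $F\subseteq\overline E$ and let $F^o$ be the face spanned by $F$ and $o$. By (\ref{restriction}) we have $\F_F^{I_{F^o}}=Rv$. Hence the rule $um-m=c_F(m)(u)v$ defines an injective $P_{F^o}$-equivariant map
\[
c_F:\Q_F^{I_{F^o}}\longrightarrow\Hom(I_{F^o}/I_F,R).
\]
By (\ref{relations}) the module $X_E\otimes_{H_E}\chi$ is free of rank one over $R[I/I_E]$. Its $I$-invariants are $Rv$, so its radical is zero and it equals $\F_E$. Thus $\Ho^1(I/I_E,\F_E)=0$, and $c_E$ is an isomorphism $A\cong\Hom(I/I_E,R)\neq0$.

We claim that $A$ is stable under $H_{E_s}$. It is stable under $P_C$, so we only need to treat $\tau_{\tilde s}$ for a lift $\tilde s$ of $s$. Let $n\leq4$ be the order of $s_0s$. Number the positive root groups $U_1,\ldots,U_n$ of $\Gamma_{F_s}$ consecutively, so that $U_1$ belongs to $s_0$ and $U_n$ to $s$. Then $I_{E_s}/I_{F_s}=U_1\cdots U_{n-1}$. The image $c_{F_s}(A)$ consists of the homomorphisms $\phi$ on this group which are trivial on $U_2,\ldots,U_{n-1}$. With $\phi'=\tilde s\phi$ we have
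\[
(\tau_{\tilde s}\phi)(y)=\sum_{u\in U_n}\phi'(u^{-1}yu),
\]
and we must show that this vanishes on $U_2,\ldots,U_{n-1}$.

If $y\in U_{n-1}$ then $y$ commutes with $U_n$ and the sum is $|U_n|\phi'(y)=0$. This leaves the case $n=4$ and $y\in U_2$. Here $[U_2,U_4]\subseteq U_3$ and $[U_3,U_4]=1$. So $u\mapsto\phi'(u^{-1}yu)-\phi'(y)$ is a homomorphism $U_4\to R$. The values of a homomorphism from a finite $p$-group to $R$ sum to zero unless the group has order $2$. If $|U_4|=2$ then $k=\mathbb{F}_2$, and $U_2$ and $U_4$ are the root groups of two orthogonal absolute roots. These commute in characteristic $2$, the only possible structure constant being $\pm2$. Thus the sum vanishes in all cases, and the claim follows.

Now restrict homomorphisms to $I_o$. As $I=I_oI_E$, this embeds $A$ into the $H_o$-module $\Hom(I_o,R)^I$. The embedding is $H_{E_s}$-linear for every $s\in S_o$, and these algebras generate $H_o$.
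\end{proof}

\begin{lem}\label{link}
We have $\Ho_{d-1}(\Y_o,\Q)\neq0$.
\end{lem}
\begin{proof}
For $J\subseteq S_o$ write $H_J$ for the algebra $H_F$ with $S_F=J$. Consider the complex $\bigoplus_{J\subseteq S_o}H_o\otimes_{H_J}A$ whose differential is the alternating sum of the natural maps from $J$ to $J\cup\{s\}$. We analyze it by a standard argument (cf.\ \cite{Deo}). Its $J$-term is $\bigoplus_w\tau_w\otimes A$, where $w$ runs through lifts of the shortest representatives of $W_o/W_J$. Filter by $\ell(w)$. The graded piece of $w$ is the sum of copies of $A$ indexed by the subsets $J$ of $\{s\in S_o\mid\ell(ws)>\ell(w)\}$. It is exact unless $w$ is the longest element, in which case it is $A$, placed at $J=\emptyset$. Hence
\[
H_o\otimes_{H_C}A\longrightarrow\bigoplus_{s\in S_o}H_o\otimes_{H_{E_s}}A
\]
has a non-zero kernel.

By Lemma \ref{module_A} the rules $h\otimes a\mapsto h[E,a]$ and $h\otimes a\mapsto\pm h[F_s,a]$ map this arrow to the differential $C_{d-1}(\Y_o,\Q)\to C_{d-2}(\Y_o,\Q)$. The first of them is injective, because $\tau_w[E,a]$ is supported on $IwE$ and has the value $wa$ at $wE$. So there is a non-zero cycle of degree $d-1$. It is not a boundary, as $\Q$ vanishes on chambers.
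\end{proof}

\begin{thm}\label{cycles}
We have $\Ho_{d-1}(\BT,\F_\chi)\neq0$.
\end{thm}
\begin{proof}
Let $\Sigma$ be closed. The $d$-cycles of $C_\bullet(\BT,\F)/C_\bullet(\BT_\Sigma,\F)$ form a smooth representation of $I$, which has no non-zero invariants by Proposition \ref{shelling} (i). Hence they vanish, and
\[
\Ho_{d-1}(\BT_\Sigma,\F)\longrightarrow\Ho_{d-1}(\BT,\F)
\]
is injective. It suffices to find $\Sigma$ such that the left hand side is non-zero.

If $d\geq3$ take $\Sigma=W_o$. Since $\Y_o$ is contractible, $\Ho_{d-1}(\Y_o,\F)\cong\Ho_{d-1}(\Y_o,\Q)$, and Lemma \ref{link} applies.

Let $d=2$. By Lemma \ref{link} there is a chain $z_0\in C_1(\Y_o,\F)$ with non-zero image in $C_1(\Y_o,\Q)$ such that $\partial z_0=c[o,v]$ for some $c\in R$. Let $D_0=C,D_1,\ldots,D_r$ be the chambers around $E$. Choose $g_i\in P_E$ with $g_iC=D_i$, and put $o_i=g_io$, $v_i=g_iv$ and $z_i=g_iz_0$. Fix a vertex $x$ of $E$, and let $y_i$ be the chain on the edge from $x$ to $o_i$ with $\partial y_i=[o_i,v_i]-[x,v_i]$. As $\sum_iv_i=0$ in $\F_E$, the chain
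\[
z=\sum_i(z_i-cy_i)
\]
is a cycle. It is supported on $\bigcup_i\Y_{o_i}=\BT_\Sigma$, where $\Sigma=W_o\cup s_0W_o$ is closed.

Choose $s\in S$ not commuting with $s_0$ and a chamber $D'$ with $\delta(D_1,D')=s$. Let $E'$ be its panel of type $s_0$. The other chambers around $E'$ have distance $s_0ss_0\notin\Sigma$ from $C$. So the value at $E'$ of any boundary in $\BT_\Sigma$ lies in $\F_{D'}=Rv_1$, and $z$ and $z_1$ have the same value at $E'$. The group $P_{o_1}$ fixes $\partial z_1$ and is transitive on the edges of the link of $o_1$. After replacing $z_1$ by a $P_{o_1}$-translate we may therefore assume that its value at $E'$ is not in $Rv_1$. Then $z$ is not a boundary in $\BT_\Sigma$.
\end{proof}

We now drop all assumptions on $\GG$ and $R$.

\begin{thm}\label{classification}
The following are equivalent.
\begin{enumerate}[wide]
\item[(i)] The complex $C_\bullet(\BT,\F(M))$ is acyclic for every $H$-module $M$.
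\item[(ii)] Either $p\in R^\times$, or every $K$-simple factor of $\GG$ has $K$-rank at most one.
\end{enumerate}
If $p\notin R^\times$ and $d_j\geq2$ then $\Ho_{d_j-1}(\BT,\F(M))\neq0$ for some cyclic $H$-module $M$.
\end{thm}
\begin{proof}
By Propositions \ref{invertible} and \ref{trees}, (ii) implies (i). If $p\notin R^\times$ then $R$ has a quotient field of characteristic $p$. For a module $M$ defined over that field, $\F(M)$ is the same over either ring. If $d_j\geq2$ we take $M=M_\chi$ as above and apply Theorem \ref{cycles}.
\end{proof}

\section{Homology in degree zero}\label{section_4}

From now on $\GG$ is split and $R$ is a field of characteristic $p$. We fix a Chevalley model of $\GG$ with root subgroups $u_\alpha$ and opposite maximal unipotent subgroups $\mathbb{U}$ and $\overline{\mathbb{U}}$. We take for $I$ the preimage of $\mathbb{U}(k)$ in $\GG(\oo)$.

Following \cite{OS2}, let $\tf(M)$ be the image of $X\otimes_HM\to\Hom_H(\Hom_H(X,H),M)$. By Remark \ref{comparison} and \cite{Koh}, Proposition 3.22, the map onto $\tf(M)$ factors as
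\[
X\otimes_HM\twoheadrightarrow\Ho_0(\BT,\F(M))\twoheadrightarrow\tf(M).
\]
Evaluating at a retraction $X\to H$ shows the following.
\begin{equation}\label{sur_consequence}
\mbox{If (sur) holds then every $M$ embeds into }\Ho_0(\BT,\F(M))^I.
\end{equation}

\subsection{Function fields and products of trees}

\begin{thm}\label{sur_true}
If $K$ has characteristic $p$, or if $d_j=1$ for all $j$, then {\rm(sur)} holds.
\end{thm}
\begin{proof}
Let $K=k((t))$ and let $I^-\subseteq\GG(k[t^{-1}])$ be the preimage of $\overline{\mathbb{U}}(k)$ under $t^{-1}\mapsto0$. Identify $\tilde W$ with the group of $k[t,t^{-1}]$-points of the normalizer of the maximal torus $\mathbb{T}$. The Birkhoff decomposition says that $\tilde W/\mathbb{T}(k)$ represents the double cosets $\mathbb{T}(k)I^-\backslash G/P_C$ (cf.\ \cite{HNY}, Proposition 1.1). The intersection of the discrete group $\mathbb{T}(k)I^-$ with a conjugate of $I$ is a finite $p$-group, hence lies in $I^-$. It follows that
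\[
G=\coprod_{w\in\tilde W}I^-wI.
\]
The affine root group $u_\alpha(kt^n)$ lies in $I$ or in $I^-$ according as the affine root is positive or negative. So the proof of Lemma \ref{Birkhoff} applies word for word to $(G,I,I^-)$ in place of $(\Gamma,U,\Ubar)$. It shows that $H\to X_{I^-}$ is an isomorphism of right $H$-modules. The projection $X\to X_{I^-}\cong H$ is the required retraction.

Now assume $d_j=1$ for all $j$. By Lemma \ref{invariants} the representations $X^{I_F}$ have zero radical, so $\F(H)$ is the fixed point system of $X$. Its homology in degree zero is $X$ (cf.\ \cite{OS1}, Remark 3.2.1). The retraction of Proposition \ref{trees} for $M=H$ is right $H$-linear by naturality.
\end{proof}

\subsection{Unramified $p$-adic fields}

Assume that $p$ is a uniformizer of $K$. Fix an irreducible component of rank at least two of the root system of $\GG$, with highest root $\theta$. Let $s_0\in S$ be the corresponding affine reflection. Its root groups are given by $u_{-\theta}(p\oo)$ and $u_\theta(p^{-1}\oo)$. Define $\chi$, $M_\chi$ and $\F_\chi$ for this $s_0$ as in \S\ref{subsection_3_2}. We count $B_2$ as being of type $C$.

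All constructions commute with extension of the field $R$, so we may assume $k\subseteq R$. We consider two representations of $G_\aff$:
\[
V=\Ho_0(\BT,\F_\chi),\qquad\mbox{or}\qquad V=X_\aff\otimes_{H_\aff}\chi\quad\mbox{if }K=\Qp.
\]
In both cases $V$ is generated by the class $v$ of $C$, which is fixed by $\GG(\oo)$. Let $\lambda$ be any $R$-linear form on $V$. With the convention $0^0=1$, every polynomial $P$ of degree at most $q-1$ satisfies
\begin{equation}\label{derivative}
\sum_{a\in k}a^{q-2}P(a)=-P'(0).
\end{equation}
In expressions like $u_\theta(a/p)v$ we lift $a\in k$ to $\oo$. The choice of lift is irrelevant.

\begin{lem}\label{polynomial}
\begin{enumerate}[wide]
\item[(i)] The vector $m=\sum_{a\in k}a^{q-2}u_\theta(a/p)v$ satisfies $u_{-\theta}(p)m=m+v$.
\item[(ii)] Let $\gamma$ be a long root with $\langle\gamma,\theta^\vee\rangle=1$. Then $(a,b)\mapsto\lambda(u_\theta(a/p)u_{\theta-\gamma}(b/p)v)$ is a polynomial function on $k^2$ of total degree at most $q-1$.
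\end{enumerate}
\end{lem}
\begin{proof}
As for (i), identify the chambers around the panel of type $s_0$ with $\mathbb{P}^1(k)$, in such a way that $u_\theta(a/p)C=(a:1)$ and $u_{-\theta}(p)$ maps $(x:y)$ to $(x:x+y)$. By (\ref{relations}), $\lambda$ defines a function on $\mathbb{P}^1(k)$ with sum zero. Such a function is a form $f=\sum_if_ix^iy^{q-1-i}$ of degree $q-1$. We have $\lambda(v)=f_0$. By (\ref{derivative}), $\lambda(m)=-f_1$ and $\lambda(u_{-\theta}(p)m)=\sum_aa^{q-2}f(a,a+1)=f_0-f_1$. As $\lambda$ is arbitrary, (i) follows.

In (ii) we may replace $\gamma$ by a conjugate under the stabilizer of $\theta$ in the finite Weyl group, since $\GG(\oo)$ fixes $v$. Choose one of minimal height. It is positive, and $(\gamma,\alpha')\leq0$ for all simple roots $\alpha'$ orthogonal to $\theta$. Pick a simple root $\alpha$ with $(\gamma,\alpha)>0$. Then $\langle\alpha,\theta^\vee\rangle=1$. If $\gamma\neq\alpha$ then $\gamma-\alpha$ is a sum of simple roots orthogonal to $\theta$, so $(\gamma,\gamma-\alpha)\leq0$. This is impossible because $\gamma$ is long. So $\gamma$ is simple.

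Let $F\subseteq\Cbar$ be the face with $S_F=\{s_0,s_\gamma\}$. Its residue is a projective plane. By (\ref{relations}) the linear forms on $X_F\otimes_{H_F}\chi$ are the functions on $\mathbb{P}^2(k)$ whose sum over every line is zero. The elements $u_\theta(a/p)u_{\theta-\gamma}(b/p)$ act as the translations of an affine plane in $\mathbb{P}^2(k)$ with origin $v$. For each chamber $D$ around $F$ the $I_D$-coinvariants of $X_F\otimes_{H_F}\chi$ are one dimensional by Lemma \ref{Birkhoff}. They are detected by the characteristic function of the complement of a line, i.e.\ by $l^{q-1}$ for a linear form $l$ on $k^3$. So these functions span the dual of $(\F_\chi)_F$. This proves (ii) for $V=\Ho_0(\BT,\F_\chi)$.

For the second representation we have $q=p$, and we use a classical property of planes of prime order. Write our function as $P=\sum c_{ij}a^ib^j$ with $i,j<p$. Its sum over an affine line only depends on the direction, so $\sum_aP(a,\sigma a+r)$ is independent of $r$. This sum is a polynomial of degree less than $p$ in each of $\sigma$ and $r$. If $P$ had total degree $n\geq p$, the coefficient of $r^{n-p+1}$ would be
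\[
-\sum_{i+j=n}c_{ij}\binom{j}{n-p+1}\sigma^{p-1-i}.
\]
The binomial coefficients are prime to $p$, so this is non-zero, a contradiction.
\end{proof}

\begin{thm}\label{sur_false}
Let $K$ be unramified over $\Qp$, and let $M_\chi\neq0$ be attached as above to a component of rank at least two.
\begin{enumerate}[wide]
\item[(i)] Assume that the component is not of type $C$, or that $p\geq5$. Then $\Ho_0(\BT,\F(M_\chi))=0$. In particular, $\tf(M_\chi)=0$ and {\rm(sur)} fails.
\item[(ii)] Assume that the component is not of type $C$ and that $K=\Qp$. Then $X\otimes_HM_\chi=0$. Hence $\Hom_H(M_\chi,V'^I)=0$ for every smooth representation $V'$ of $G$.
\end{enumerate}
\end{thm}
\begin{proof}
The representations in question are direct sums of $G$-translates of $V$. So it suffices to show $\lambda(v)=0$ for every $\lambda$. The remaining assertions then follow from (\ref{sur_consequence}) and adjunction.\\

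Assume first that the component is not of type $C$. Then there is a long root $\alpha$ with $\langle\alpha,\theta^\vee\rangle=1$. The roots $\alpha$ and $\theta-\alpha$ give a homomorphism $\SL_3\to\GG$ over $\oo$ under which $\theta$ corresponds to the matrix entry $(1,3)$. For a column $x\in\oo^3$ and a row $y\in\oo^3$ with $yx=0$ put
\[
\beta(x,y)=\sum_{a\in k}a^{q-2}\lambda\big((1+axy/p)v\big).
\]
We claim that $\beta$ is $\oo$-linear in each variable on its domain of definition. If $y\equiv0$ modulo $p$ then $\beta(\cdot,y)=0$. Otherwise we conjugate by $\SL_3(\oo)$, changing $\lambda$, to achieve $y=e_3^*$. By Lemma \ref{polynomial} (ii) with $\gamma=\alpha$ and by (\ref{derivative}), $-\beta(\cdot,y)$ is then the linear part of a polynomial in $x$ modulo $p$. The other variable is treated in the same way with $\gamma=\theta-\alpha$.

For $c\in\oo$ put $\Delta(c)=\beta((1,0,c),(-c,0,1))$. Lemma \ref{polynomial} (i) says that
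\begin{equation}\label{jump}
\Delta(p)-\Delta(0)=\lambda(v).
\end{equation}
Subtracting from $\beta$ a bilinear form on $k^3\times k^3$ affects neither the linearity nor (\ref{jump}). We may thus assume $\beta(e_i,e_j^*)=0$ for $i\neq j$. Now take $x=(1,1,c)$ and $y=(-c-1,1,1)$. The decompositions $y=(-c,0,1)+(-1,1,0)$ and $x=(1,0,c+1)+(0,1,-1)$ give
\begin{eqnarray*}
\beta(x,y)&=&\Delta(c)+\beta((1,1,0),(-1,1,0)),\\
\beta(x,y)&=&\Delta(c+1)+\beta((0,1,-1),(0,1,1)).
\end{eqnarray*}
So $\Delta(c+1)-\Delta(c)$ is independent of $c$. Summing over $c=0,\ldots,p-1$ yields $\Delta(p)=\Delta(0)$, and $\lambda(v)=0$ by (\ref{jump}).\\

Now let the component be of type $C$, let $p\geq5$ and let $V=\Ho_0(\BT,\F_\chi)$. Let $\alpha$ be the simple root which is not orthogonal to $\theta$. The roots $\alpha$ and $\theta-2\alpha$ give a homomorphism $\Sp_4\to\GG$. For $x\in\oo^4$ let $t_x(b)$ be the transvection $y\mapsto y+b\langle x,y\rangle x$, and put
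\[
\beta(x)=\sum_{a\in k}a^{q-2}\lambda(t_x(a/p)v).
\]
We claim that on every Lagrangian direct summand of $\oo^4$ the function $\beta$ is a quadratic form in $x$ modulo $p$. By conjugation it suffices to treat the standard Lagrangian.

Let $F\subseteq\Cbar$ be the face with $S_F=\{s_0,s_\alpha\}$. By (\ref{relations}), $(\F_\chi)_F$ is generated by the Lagrangian planes in $k^4$. As in the proof of Lemma \ref{polynomial}, its dual is spanned by the characteristic functions of the sets of Lagrangians transversal to a given one. On the graph of a symmetric matrix $Z$ such a function has the value $\det(A+BZ)^{q-1}$, for suitable matrices $A$ and $B$. The vector $t_x(a/p)v$ is the graph of $Z=axx^t$. Here $\det(A+BZ)=\det(A)+aQ(x)$ with a quadratic form $Q$. The claim follows from (\ref{derivative}).

Write $\oo^4=\oo^2\oplus\oo^2$ with the form $\det\oplus(-\det)$, the first summand belonging to $\pm\theta$. If $x,x'\in\oo^2$ are primitive then $(x,0)$ and $(0,x')$ span a Lagrangian, so
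\[
\beta(x,x')+\beta(x,-x')=2\beta(x,0)+2\beta(0,x').
\]
For $h\in\SL_2(\oo)$ the two submodules $\{(hx,\pm x)\}$ are Lagrangian as well. Hence $\beta(hx,0)+\beta(0,x)$ is given by a quadratic form modulo $p$ on primitive $x$. Subtracting the case $h=1$, the same is true of $\beta(hx,0)-\beta(x,0)$. Apply this to $h(x_1,x_2)=(x_1,x_1+x_2)$ and sum over $x=(1,j)$ for $0\leq j<p$. Since $p\geq5$, the values of a polynomial of degree at most two on $\mathbb{F}_p$ sum to zero. We obtain
\[
\beta((1,p),0)-\beta((1,0),0)=0.
\]
By Lemma \ref{polynomial} (i) the left hand side is $\lambda(v)$.
\end{proof}

\begin{rem}
Theorem \ref{sur_false} (ii) applies to $\GL_n(\Qp)$ and $\SL_n(\Qp)$ for all $n\geq3$ and all $p$. It shows that no simple quotient of $M_\chi$ embeds into the $I$-invariants of a smooth representation. Over a local function field every $H$-module does, by Theorem \ref{sur_true}. If $K$ is unramified over $\Qp$ and $p\geq5$, the two theorems show that (sur) holds if and only if every simple factor of $\GG$ has rank one.
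\end{rem}

\begin{rem}
Let $G=\GL_3(K)$ with $K$ arbitrary and $k=\mathbb{F}_p$. Let $X'=\ind_{P_C}^G(R)$, with Hecke algebra $H'$. By the last step in the proof of Lemma \ref{polynomial}, the functions on $\mathbb{P}^2(\mathbb{F}_p)$ with zero line sums are the forms of degree $p-1$, and these are spanned by the $l^{p-1}$. So all $X_F\otimes_{H_F}\chi$ have zero radical, and $\F(M_\chi)=(X'^{I_F}\otimes_{H'}M_\chi)_F$. The chain complex of $(X'^{I_F})_F$ resolves $X'$ (cf.\ \cite{OS1}, Remark 3.2). Therefore $\mathrm{Tor}_1^{H'}(X',M_\chi)$ surjects onto $\Ho_1(\BT,\F(M_\chi))$, which is non-zero by Theorem \ref{cycles}. Thus $X'$ is not flat over $H'$, contrary to an assertion in the preprint \cite{OSe1}. The published article \cite{OSe2} treats finite groups only and is not affected.
\end{rem}

\end{document}
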